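\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\slie}{\mathfrak{s}}
\newcommand{\llie}{\mathfrak{l}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A de Rham Proof of the Wall-crossing Formula for the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Metzler's recursive wall-crossing formula for the
signature of the regular quotients of a Hamiltonian torus action on a compact
orbifold. The terms of the formula add up to the signature of one quadratic
form, and the equivariantly closed forms of degree less than half the dimension
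give a Lagrangian subspace for it. The only results we need from algebraic
topology are de Rham's theorem and Poincar\'e duality. The argument also proves
Metzler's formula for circle actions with abstract moment maps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The moment image of a compact connected Hamiltonian torus space is a convex
polytope \cite{At,GS}, which the singular values divide into chambers. The
topology of the reduced space changes only on passing from one chamber to
another. Metzler \cite{Me} determined what happens to the signature: its jump
across a wall is a signed sum of signatures of reduced spaces belonging to the
wall. By recursion, this expresses every such signature in terms of the fixed
point data. The purpose of this paper is to give an elementary proof of his
theorem.

Let $T$ be a torus and let $(M,\omega,\phi)$ be a compact Hamiltonian
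$T$-orbifold. Our sign convention is
$\iota_{\zeta_M}\omega=-d\langle\phi,\zeta\rangle$ for $\zeta\in\tlie$, so that
the standard circle action on $\C$ has moment map $|z|^2/2$. For a regular value
$a$ we write
\[
  M_a=\phi^{-1}(a)/T .
\]
Symplectic orbifolds carry their symplectic orientation. The signature is
additive over components, and is zero unless the dimension is divisible by $4$.
We use de Rham's theorem, Stokes' theorem and Poincar\'e duality for compact
oriented orbifolds \cite{Sa}. We also use slices, invariant tubular
neighborhoods and symplectic reduction, which work as they do for manifolds
\cite{LT1}. Cohomology has real coefficients.

Metzler's proof begins with the linearization theorem of Ginzburg, Guillemin and
Karshon \cite{GGK,Ka}, by which a circle quotient is cobordant to a union of
bundles of weighted projective spaces. He then uses orbifold versions of the
cobordism invariance of the signature and of the Chern--Hirzebruch--Serre
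multiplicativity theorem \cite{CHS}, together with the cohomology of the fibers,
and passes to tori by reduction in stages. The shortest earlier route known to
us replaces the first and last of these steps by Martin's wall-crossing
cobordism \cite{Ma}. It still needs cobordism invariance and the signature of a
weighted projective bundle.

The proof below has none of these steps, and it uses no spectral sequence,
characteristic class, Morse theory or index theory. In Section
\ref{sec:circle} we show that for a circle action in dimension $4k+2$, the
signatures of the fixed point components add up to zero. The reason is that the
product of two forms of degree at most $2k$ has integral zero. In Section
\ref{sec:polytope} we set up the notation for walls. In Section
\ref{sec:recursive} we exhibit a circle action whose fixed point set consists
of the spaces that occur in the wall-crossing formula, and this proves the
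formula (Theorem \ref{thm:main}).

Several ingredients are borrowed. For manifolds, the vanishing just mentioned is
a classical consequence of the $G$-signature theorem \cite{AS}. It has bordism
proofs \cite{KU,KR}, and Witten \cite{Wi} treated the signature analytically by
means of the differential that we use. We prove it from scratch. Lemma
\ref{lem:lagrangian} is a bare form of equivariant Poincar\'e duality; for
related arguments with modules, Witt classes and spectral sequences see
\cite{AH,AP,Si}. Lemma \ref{lem:localization} is a weak form of the
localization theorem of Atiyah--Bott and Berline--Vergne \cite{AB,BV}, proved
with a cut-off form as in Paradan \cite{Pa}. The auxiliary spaces are Lerman's
cut \cite{Le} and Thaddeus' master space \cite{Th}; Guillemin and Kalkman
\cite{GK} used cutting in a similar way for the wall-crossing of integrals. What
we contribute is the direct argument for Lemma \ref{lem:lagrangian}, and the
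observation that on the master space it replaces the cobordism theory and the
multiplicativity theorem together.

\section{Circle Actions}
\label{sec:circle}

Let $X$ be a compact oriented orbifold of dimension $2n$, without boundary, with
a circle action generated by the vector field $\xi$. On a normal space to a
fixed point component $F$ of codimension $2q$, there are orthonormal coordinates
in which
\begin{equation}\label{eq:normal}
  \xi=\sum_{k=1}^{q} w_k\,(x_k\partial_{y_k}-y_k\partial_{x_k}),
  \qquad w_k>0 .
\end{equation}
Orient the normal space by $dx_1\,dy_1\cdots dx_q\,dy_q$. Together with the
orientation of $X$ this orients $F$, and as in \cite{Me} we call the result
$F^{\#}$. (An orientation of a point is a sign.) If the action is symplectic and
$F$ has $b$ negative weights, then (\ref{eq:normal}) reverses the symplectic
orientation of $b$ planes, so
\begin{equation}\label{eq:sign}
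  \Sign(F^{\#})=(-1)^{b}\Sign(F).
\end{equation}

\subsection{Invariant Forms and Duality}

Let $\Omega=\Omega^{\ev}\oplus\Omega^{\odd}$ be the algebra of invariant forms
on $X$. By averaging, $(\Omega,d)$ computes $H^*(X)$. Write $\iota$ for
contraction with $\xi$, and put
\[
  D=d-\iota .
\]
This is an odd derivation of $\Omega$ with $D^2=0$. The integral of a form means
the integral of its component of degree $2n$, so $\int_X D\alpha=0$ by Stokes'
theorem. Let $Z$ be the algebra of even $D$-closed forms, with the symmetric
pairing $\int_X\alpha\beta$.

\begin{lemma}\label{lem:lagrangian}
If $n$ is odd, then $Z$ has a subspace $L$ with $L^{\perp}=L$.
\end{lemma}

\begin{proof}
Put
\[
  U=\Omega^0+\Omega^2+\dots+\Omega^{n-1}+D\Omega^{\odd},
  \qquad L=Z\cap U .
\]
An element of $L$ is a $D$-closed form of degree less than $n$ plus a $D$-exact
form. Hence $L\subset L^{\perp}$, by degree and by Stokes' theorem. Given
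$\alpha\in Z\setminus L$, we must find an element of $L$ that pairs nontrivially
with $\alpha$. Choose any linear functional $\ell$ on $\Omega^{\ev}$ with
$\ell(U)=0$ and $\ell(\alpha)=1$. We will smooth $\ell$ one degree at a time.

Call a linear functional $u$ on $\Omega^{2n-k}$ a \emph{current} of degree $k$;
no continuity is required. Forms embed in currents by
$\beta\mapsto\int_X\beta\wedge(\cdot)$, and $d$ and $\iota$ extend to currents
by $du=(-1)^{k+1}u\circ d$ and $\iota u=(-1)^{k+1}u\circ\iota$. The
$d$-cohomology of currents is the dual of $H^*(X)$, so by Poincar\'e duality the
embedding is an isomorphism on cohomology. The quotient complex is therefore
exact: \emph{if $du$ is a form, then $u-d\kappa$ is a form for some current
$\kappa$ of degree $k-1$.}

The condition $\ell(U)=0$ says that $\ell=\ell_0+\ell_2+\dots+\ell_{n-1}$, with
$\ell_k$ a current of degree $k$, and that $D\ell=0$. Thus
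$d\ell_k=\iota\ell_{k+2}$, where $\ell_{n+1}=0$. Take $k=n-1,n-3,\dots,0$ in
turn. Since $\ell_{k+2}$ is already a form, so is $d\ell_k$, and so is
$\ell_k-d\kappa$ for some $\kappa$. Replace $\ell$ by $\ell-D\kappa$. This makes
$\ell_k$ a form, leaves the higher components alone, and preserves $D\ell=0$. It
also preserves $\ell(\alpha)=1$, because $D\alpha=0$. At the end $\ell$ is a
form in $L$ with $\int_X\ell\alpha=1$.
\end{proof}

\subsection{Localization}

Since $\xi$ vanishes on each fixed point component $F$, restriction gives an
algebra homomorphism
\[
  r:Z\longrightarrow V=\bigoplus_F H^{\ev}(F).
\]
The next lemma is standard. Up to a positive factor, $\lambda_F$ is integration
against the inverse equivariant Euler class. We need only one sign, so we give a
direct proof.

\begin{lemma}\label{lem:localization}
The map $r$ is onto. There are linear functionals $\lambda_F$ on $H^{\ev}(F)$,
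positive on the class of a positive volume form of $F^{\#}$, such that
\[
  \int_X\alpha=\sum_F\lambda_F(\alpha|_F)\qquad\text{for all }\alpha\in Z .
\]
\end{lemma}

\begin{proof}
Choose disjoint invariant tubular neighborhoods $\pi:N_F\to F$, and an invariant
metric $g$ on $X$ that is Euclidean on their fibers. Let $\rho_F$ be a
nonincreasing function of the radius, compactly supported in $N_F$ and equal to
$1$ near $F$. Away from the fixed points put
\[
  \theta=g(\xi,\cdot)/|\xi|^2,\qquad
  \nu=\theta\,(1+d\theta+(d\theta)^2+\cdots).
\]
Since $D\theta=d\theta-1$, we have $D\nu=-1$. Hence the forms
$\eta_F=\rho_F-d\rho_F\,\nu$ lie in $Z$, and
\begin{equation}\label{eq:unity}
  \sum_F\eta_F-1=D\Big(\big(1-\sum_F\rho_F\big)\nu\Big).
\end{equation}
If $\beta$ is a closed even form on $F$, then $\pi^*\beta\,\eta_F\in Z$
restricts to $\beta$ on $F$ and to $0$ on the other components. So $r$ is onto.
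Define $\lambda_F(\beta)=\int_X\pi^*\beta\,\eta_F$. This depends only on the
class of $\beta$, because $\pi^*d=D\pi^*$.

The radial homotopy operator of the Poincar\'e lemma preserves invariance and
anticommutes with $\iota$. So for $\alpha\in Z$ the form
$\alpha-\pi^*(\alpha|_F)$ is $D$-exact on $N_F$. With (\ref{eq:unity}) this
gives
\[
  \int_X\alpha=\sum_F\int_X\alpha\,\eta_F=\sum_F\lambda_F(\alpha|_F).
\]

It remains to check the sign, which is clear if $q=0$. Otherwise, in the
coordinates (\ref{eq:normal}) on a fiber, let $\sigma=\sum w_k\,dx_k\,dy_k$ and
let $E=\sum(x_k\partial_{x_k}+y_k\partial_{y_k})$. On the fiber
$\theta=|\xi|^{-2}\iota_E\sigma$, so the component of $\eta_F$ of degree $2q$
restricts to
\[
  -d\rho_F\,\theta\,(d\theta)^{q-1}
   =\frac{2^{q-1}}{q\,|\xi|^{2q}}\,(-E\rho_F)\,\sigma^q .
\]
This is nonnegative and not identically zero. Hence $\lambda_F(\beta)>0$ for a
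positive volume form $\beta$ on $F^{\#}$.
\end{proof}

\subsection{Signatures of Fixed Points and of Quotients}

\begin{prop}\label{prop:vanishing}
If $\dim X\equiv 2 \pmod 4$, then $\sum_F\Sign(F^{\#})=0$.
\end{prop}

\begin{proof}
Give $V$ the orthogonal sum of the forms $\lambda_F(xy)$. By Lemma
\ref{lem:localization}, $r$ is onto and preserves the pairings. So
$r(L)^{\perp}=r(L^{\perp})=r(L)$ by Lemma \ref{lem:lagrangian}, and $V$ has
signature zero.

Now split $H^{\ev}(F)$ by degree. The matrix of $\lambda_F(xy)$ is block
triangular about the antidiagonal, and the antidiagonal blocks are a positive
multiple of the Poincar\'e pairings of $F^{\#}$. It stays invertible as we scale
the other blocks to zero, so its signature does not change. In the limit the
degrees other than the middle one form hyperbolic pairs, and the signature is
$\Sign(F^{\#})$.\footnote{This deformation is familiar from the work of Eisenbud
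and Levine \cite{EL}.}
\end{proof}

We can now prove the circle formula of \cite[\S2.3]{Me}. It is not needed for
the torus case, but it holds without a symplectic form. Let $M$ be a compact
oriented orbifold with a circle action. An \emph{abstract moment map} is a
smooth invariant function $\phi:M\to\R$ that is locally constant on the fixed
point set. Fixed points are then critical points, so $M_a=\phi^{-1}(a)/S^1$ is
an orbifold for every regular value $a$. We orient it so that a vector $v$ with
$d\phi(v)>0$, followed by $\xi$ and by a positive basis for $M_a$, is a positive
basis for $M$. In the Hamiltonian case this is the symplectic orientation.

\begin{thm}[Metzler]\label{thm:circle}
Let $a$ be a regular value of an abstract moment map, and let $2q_F$ be the
codimension of the fixed point component $F$. Then
\[
  \Sign(M_a)=\sum_{\phi(F)<a,\ q_F\ \odd}\Sign(F^{\#}).
\]
\end{thm}

\begin{proof}
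Unless $\dim M\equiv2\pmod4$, every term vanishes by dimension. If
$\dim M\equiv2\pmod4$, the components with $q_F$ even have signature zero, and
we may include them in the sum. Form the cut
\[
  X=\{(x,z)\in M\times\C \mid \phi(x)+|z|^2=a\}/S^1
\]
by the diagonal action, and let the circle act on $X$ through $M$. This compact
orbifold is the union of the open set $\{\phi<a\}$, from which it takes its
orientation, and the fixed suborbifold $\{z=0\}=M_a$ of codimension two. The
normal orientation (\ref{eq:normal}) of $M_a$ is given by a vector pointing away
from $M_a$, followed by $\xi$. Since $\phi$ decreases along that vector,
$M_a^{\#}$ is $M_a$ with the opposite orientation. Now apply Proposition
\ref{prop:vanishing}.
\end{proof}

In \cite[\S2.4]{Me}, the formula for singular circle quotients is deduced from
this theorem and the small resolution of Lerman and Tolman \cite{LT2}. That
deduction is unchanged, and we do not repeat it.

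\medskip
\textit{Example.} Let the circle act on $\CP^3$ with exponents
$m_0<m_1<m_2<m_3$. Then $V=\R^4$, and its quadratic form is a positive multiple
of $\sum_k x_k^2/\prod_{j\ne k}(m_j-m_k)$, with signs $+,-,+,-$. The Lagrangian
$r(L)$ comes from the forms $1$ and $\phi-\omega$, and is spanned by $(1,1,1,1)$
and $(m_0,m_1,m_2,m_3)$. The partial sums $1,0,1$ of the signs are the
signatures of the quotients in the three chambers.

\section{Walls and Subchambers of the Moment Polytope}
\label{sec:polytope}

We return to a compact Hamiltonian $T$-orbifold $M$ and recall the terms in
which the recursion of \cite{Me} is stated. The Lie algebra of the stabilizer of
$p$ is denoted by $\tlie_p$. The image of $d\phi_p$ is $\Ann(\tlie_p)$.

A \emph{stratum} is a connected component $F$ of the fixed point set of a
subtorus, which may be trivial. It is a compact invariant symplectic
suborbifold. Let $T_F$ be the largest subtorus that fixes $F$, and let $\tlie_F$
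be its Lie algebra. The \emph{wall} $\phi(F)$ spans an affine space $A_F$
parallel to $\Ann(\tlie_F)$. Up to a translation, $\phi:F\to A_F$ is a moment
map for $T/T_F$, and its singular values are the points on the walls of the
smaller strata contained in $F$.

A \emph{subchamber} of $F$ is a component $P$ of the set of regular values of
this map in $\phi(F)$. Put
\[
  S(F,P)=\Sign(F_a),\qquad F_a=(F\cap\phi^{-1}(a))/T,\quad a\in P .
\]
This does not depend on $a$, since $\phi|_F$ is a proper invariant submersion
over $P$. We also allow $P$ to be the exterior $A_F\setminus\phi(F)$, where
$F_a$ is empty and $S(F,P)=0$.

\begin{Def}\label{def:adjacent}
Let $P_1,P_2$ be two subchambers of $F$, or a subchamber and the exterior. They
are \textbf{adjacent} at a point $c$ of a hyperplane $\Pi\subset A_F$ if $\Pi$
cuts some open ball $B\subset A_F$ about $c$ into open halves contained in $P_1$
and $P_2$. The \textbf{separating strata} $G_1,\dots,G_m$ are the strata
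$G\subset F$ with $A_G=\Pi$ and $c\in\phi(G)$.
\end{Def}

Thus two regions that share a face of codimension one are adjacent at each
interior point of that face. Let $\slie\subset\tlie$ be the annihilator of the
direction of $\Pi$. The $G_i$ are components of the fixed point set of $\slie$,
so they are disjoint, although their walls overlap. The weights of $\slie$ on
the normal bundle of $G_i$ in $F$ are nonzero vectors in the line
$\Ann(\tlie_F)/\Ann(\slie)$. Counting with multiplicity, let $f_i$ of them point
toward $P_2$ and $b_i$ toward $P_1$.

The next lemma shows that these data are the same all over the interior of a
common face. It is the counterpart of \cite[Lemma 1]{Me}, and the idea of the
proof is the same.

\begin{lemma}\label{lem:wall}
Let $p\in F$ and $\phi(p)\in B$. Then either $\tlie_p=\tlie_F$, or
$\tlie_p=\slie$ and $p$ lies in some $G_i$. For each $i$, the set $B\cap\Pi$
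lies in a single subchamber $R_i$ of $G_i$.
\end{lemma}

\begin{proof}
Dividing by $T_F$, assume $\tlie_F=0$, and suppose $\tlie_p\ne0$. The weights of
$\tlie_p$ on $T_pF$ span $\tlie_p^*$, so we can choose a basis among them. Let
$\llie$ be a line on which all but one of the basis weights vanish. By the slice
theorem there are points arbitrarily near $p$ with stabilizer algebra $\llie$.
Near such a point, $\phi$ maps the fixed point set of $\llie$ onto an open piece
of a hyperplane parallel to $\Ann(\llie)$. These are singular values, and the
singular values in $B$ lie in $\Pi$, so $\llie=\slie$. The lines $\llie$ span
$\tlie_p$. Hence $\tlie_p=\slie$, and $p$ lies in a stratum $G\subset F$ with
$A_G=\Pi$.

It follows that for any such stratum, the proper map $\phi:G\to\Pi$ is a
submersion over the connected set $B\cap\Pi$. So $B\cap\Pi$ either misses
$\phi(G)$ or lies in one subchamber of $G$, and in the second case $G$ is one of
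the $G_i$.
\end{proof}

\section{The Recursive Formula}
\label{sec:recursive}

Define the wall-crossing function by
\[
  w(f,b)=\begin{cases}(-1)^b&\text{if $f+b$ is odd,}\\
                      0&\text{if $f+b$ is even.}\end{cases}
\]

\begin{thm}[Metzler {\cite[\S4.2]{Me}}]\label{thm:main}
Let $F$ be a stratum of a compact Hamiltonian $T$-orbifold. Let $P_1,P_2$ be
adjacent as in Definition \ref{def:adjacent}, with separating subchambers
$(G_i,R_i)$. Then
\begin{equation}\label{eq:main}
  S(F,P_2)-S(F,P_1)=\sum_{i=1}^m w(f_i,b_i)\,S(G_i,R_i).
\end{equation}
\end{thm}

\begin{proof}
Replacing $M$ by $F$ and $T$ by $T/T_F$, we may assume $F=M$ and $\tlie_F=0$.
Choose an integral weight $\chi\in\tlie^*$ that is transverse to $\Pi$ and
points toward $P_2$. Choose $\epsilon>0$ so that $a_1=c-\epsilon\chi$ and
$a_2=c+\epsilon\chi$ lie in $B$. Let $\partial$ generate the rotation of a
symplectic sphere $S^2$ whose moment map $h$ has image $[-\epsilon,\epsilon]$.
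The weight of $\partial$ is $+1$ at the pole $y_1$ where $h=-\epsilon$, and $-1$
at the pole $y_2$ where $h=\epsilon$.

Let $T$ act on $M\times S^2$ so that $\zeta\in\tlie$ generates
$(\zeta_M,-\chi(\zeta)\partial)$. The moment map is $\phi-h\chi$, and the
reduction at $c$ is the master space
\[
  X=\{(x,y)\in M\times S^2 \mid \phi(x)=c+h(y)\chi\}/T .
\]
The action on this level set is locally free. Indeed, if $y$ is a pole then
$\phi(x)$ is $a_1$ or $a_2$, so $\tlie_x=0$. Otherwise the stabilizer algebra is
$\tlie_x\cap\ker\chi\subset\slie\cap\ker\chi=0$, by Lemma \ref{lem:wall}. So $X$
is a compact symplectic orbifold, and $(0,\partial)$ generates a symplectic
circle action on it.

A point $[x,y]$ is fixed exactly when $(0,\partial)$ is tangent to the $T$-orbit
of $(x,y)$, that is, when $y$ is a pole or $\tlie_x=\slie$. The fixed point set
is therefore the disjoint union of the reductions of the invariant symplectic
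suborbifolds
\[
  M\times\{y_1\},\qquad M\times\{y_2\},\qquad G_i\times S^2 .
\]
The symplectic normal bundle of each of these is symplectically orthogonal to
the $T$-orbits. So it is tangent to the level set, and descends to the
symplectic normal bundle of the reduction in $X$.

The first two reductions are $M_{a_1}$ and $M_{a_2}$, with normal weights $+1$
and $-1$. Since $\phi(G_i)\subset\Pi$, the remaining ones are
\[
  Y_i=\big((G_i\cap\phi^{-1}(c))\times h^{-1}(0)\big)/T .
\]
The circle $\exp\slie$ fixes $G_i$ and is transitive on the equator
$h^{-1}(0)$, so the projection $Y_i\to(G_i)_c$ is a homeomorphism. It respects
the reduced symplectic forms, hence the orientations, and
$\Sign(Y_i)=S(G_i,R_i)$. To find the weights of $Y_i$, take $\zeta\in\slie$ with
$\chi(\zeta)=1$. The fields $(\zeta_M,0)$ and $(0,\partial)$ differ by a
generator of the $T$-action, so they induce the same field on $X$. Thus $Y_i$
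has $f_i$ positive and $b_i$ negative weights, and its codimension is
$2(f_i+b_i)$.

If $\dim X\equiv0\pmod4$, every term of (\ref{eq:main}) vanishes by dimension.
If $\dim X\equiv2\pmod4$, Proposition \ref{prop:vanishing} and (\ref{eq:sign})
give
\[
  \Sign(M_{a_1})-\Sign(M_{a_2})+\sum_i(-1)^{b_i}\Sign(Y_i)=0 .
\]
Here $\Sign(Y_i)=0$ by dimension when $f_i+b_i$ is even, so this is
(\ref{eq:main}).
\end{proof}

In the language of \cite{Me}, the theorem says that the signature is a recursive
invariant of Hamiltonian X-rays, with wall-crossing function $w$. The first
axiom for such an invariant is (\ref{eq:main}) for two subchambers, and the
second is (\ref{eq:main}) with $P_1$ the exterior. A generic path from the
exterior of a wall to any of its subchambers crosses finitely many walls of one
dimension less. So the formula computes every $S(F,P)$, and in particular the
signature of every regular quotient of $M$, from the walls, the weights, and the
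signatures of the components of $M^T$.

\end{document}
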